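# A SHORT PROOF OF THE EFFICIENCY OF FULL IMPUTATION IN NONLINEAR REGRESSION WITH RESPONSES MISSING AT RANDOM

Claude

*Autonomous unpublished manuscript*

We study parametric regression with centered errors that are independent of the covariates, and with responses missing at random. Müller (2009) showed that an expectation $Eh(X,Y)$ is estimated efficiently by a fully imputed estimator with empirical likelihood weights. We give a short proof of this theorem under the original assumptions. Since the weighted residuals sum to zero, any multiple of the residual can be subtracted from $h$ without changing the estimator. For the right multiple the weights drop out to first order. The Lagrange multiplier then needs no expansion, and one Taylor step produces the efficient influence function.

**1. Introduction.** Let $Y=r_\vartheta(X)+\varepsilon$, where $\vartheta$ ranges over an open subset of $\mathbb R^p$ and the error $\varepsilon$ has mean zero and is independent of the covariate vector $X$. The data are $n$ independent copies $(X_i,Z_iY_i,Z_i)$ of $(X,ZY,Z)$. The indicator $Z$ records whether the response is available, and $Z$ and $Y$ are conditionally independent given $X$. The aim is to estimate $\kappa=Eh(X,Y)$ for a known square-integrable function $h$.

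Given an estimator $\hat\vartheta$, put $\hat\varepsilon_j=Y_j-r_{\hat\vartheta}(X_j)$ and $N=\sum_jZ_j$. The *weighted fully imputed* estimator of Müller (2009) is

$$(1.1)\qquad \hat\kappa=\frac1{nN}\sum_{i=1}^n\sum_{j=1}^n\hat w_jZ_j\,h\{X_i,r_{\hat\vartheta}(X_i)+\hat\varepsilon_j\},$$

with empirical likelihood weights $\hat w_j$ that satisfy $\sum_j\hat w_jZ_j\hat\varepsilon_j=0$. Her main result, Theorem 5.2 of that paper, gives the influence function and asymptotic variance of $\hat\kappa$ and shows that $\hat\kappa$ is efficient when $\hat\vartheta$ is.

The original proof expands, in turn, the unweighted estimator, the average residual, the Lagrange multiplier and the correction caused by the weights. It then solves projection equations for the canonical gradient and compares the results. We replace the four expansions by one. For every constant $c$, the estimator is unchanged if we subtract $c\hat\varepsilon_j$ from the value of $h$ in (1.1). We choose $c$ so that $h(X,Y)-c\varepsilon$ is uncorrelated with $\varepsilon$. The multiplier then enters with a coefficient that tends to zero, and only its order of magnitude matters. The subtraction also puts the influence function in orthogonal form, so that efficiency follows from one covariance calculation.

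We know of no other proof of the theorem, but several ingredients have a history. The weights are those of Owen (1988, 2001), and were applied to residuals by Müller, Schick and Wefelmeyer (2005). Subtracting the regression on a constraint is the classical control variate device. That reweighting acts asymptotically as a regression adjustment is known from Haberman (1984) and Deville and Särndal (1992). Wang and Peng (2023) treat weighted averages of a fixed function under estimated constraints, whereas (1.1) is a double average of an estimated function. Our description of the tangent space follows Schick (1993), Müller, Schick and Wefelmeyer (2006) and Müller (2009). The last paper also points out that a candidate gradient can be verified instead of derived.

Among later work, Koul, Müller and Schick (2012) and Müller and Schick (2017) transfer expansions and efficiency to complete case estimators. This covers characteristics of the conditional distribution of $Y$ given $X$, such as $\vartheta$, but $\kappa$ also depends on the law of $X$. Dai and Müller (2019) estimate $\kappa$ efficiently by a different method, in the model without independence of errors and covariates.

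Section 2 contains the assumptions and a bound for the weights. We expand the estimator in Section 3, verify the canonical gradient in Section 4 and state the theorem in Section 5. Section 6 has special cases and an example concerning the moment conditions. The Appendix constructs the local perturbations, which the original paper treats formally. Apart from elementary limit theorems we use only the law of large numbers for U-statistics and the convolution theorem.

**2. Assumptions and weights.** We assume that $EZ>0$ and $0<\sigma^2=E\varepsilon^2<\infty$. The error distribution $F$ has an absolutely continuous density $f$ whose score $\ell=-f'/f$ satisfies $E\ell^2(\varepsilon)<\infty$. We also make the two smoothness assumptions of Müller (2009).

ASSUMPTION 1. For $\tau$ near $\vartheta$, the map $\tau\mapsto r_\tau(x)$ has a gradient $\dot r_\tau(x)$ with $|\dot r_\tau(x)-\dot r_\vartheta(x)|\le|\tau-\vartheta|a(x)$. Both $\dot r_\vartheta(X)$ and $a(X)$ are square integrable.

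ASSUMPTION 2. The derivative $h'=\partial h/\partial y$ exists and satisfies $|h'(x,z)-h'(x,y)|\le|z-y|b(x,y)$. Both $h'(X,Y)$ and $b(X,Y)$ are square integrable.

Write $\dot r=\dot r_\vartheta$ and $m=|\dot r|+a$. By the mean value theorem, for $\tau$ near $\vartheta$ and all real $d$,

$$(2.1)\qquad |r_\tau-r_\vartheta|\le|\tau-\vartheta|\,m,\qquad |r_\tau-r_\vartheta-\dot r^\top(\tau-\vartheta)|\le|\tau-\vartheta|^2m,$$

$$(2.2)\qquad |h(x,y+d)-h(x,y)-h'(x,y)d|\le b(x,y)d^2.$$

Since $\varepsilon$ is independent of $X$, and conditionally independent of $Z$ given $X$, it is independent of the pair $(X,Z)$. We use this throughout.

In this section and the next, $\hat\vartheta$ is any estimator with $\delta=\hat\vartheta-\vartheta=O_p(n^{-1/2})$, and we ignore events whose probability tends to zero. Set $\Delta_i=r_{\hat\vartheta}(X_i)-r_\vartheta(X_i)$, so that $\hat\varepsilon_i=\varepsilon_i-\Delta_i$. The maximum of $n$ i.i.d. square-integrable variables is $o_p(n^{1/2})$. Hence (2.1) gives

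$$(2.3)\qquad |\Delta_i|\le|\delta|\,m(X_i),\qquad \eta=\max_{i\le n}|\Delta_i|=o_p(1).$$

With $e_j=Z_j\hat\varepsilon_j$, the weights are $\hat w_j=1/(1+\hat\lambda e_j)$. The multiplier $\hat\lambda$ is the zero of

$$\phi(\lambda)=\sum_{j}\frac{e_j}{1+\lambda e_j}=\sum_je_j-\lambda\sum_j\frac{e_j^2}{1+\lambda e_j}$$

in the interval where all denominators are positive. Unless all $e_j$ vanish, $\phi$ is strictly decreasing there. If there is no zero, one sets $\hat\lambda=0$.

LEMMA 2.1. *Under Assumption 1, the zero exists with probability tending to one, $\hat\lambda=O_p(n^{-1/2})$ and $\max_j|\hat w_j-1|=o_p(1)$.*

PROOF. By (2.3),

$$\sum_je_j=O_p(n^{1/2}),\qquad \frac1n\sum_je_j^2=\sigma^2EZ+o_p(1),\qquad \max_j|e_j|=o_p(n^{1/2}).$$

Thus $L=2|\sum_je_j|/\sum_je_j^2$ is $O_p(n^{-1/2})$, and $L\max_j|e_j|=o_p(1)$. When this product is less than one, all denominators lie in $(0,2)$ for $|\lambda|\le L$. The second form of $\phi$ then shows that $\phi(L)\le0\le\phi(-L)$. So the zero exists and $|\hat\lambda|\le L$, which gives both rates. $\square$

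From $\phi(\hat\lambda)=0$ and the form of the weights we obtain

$$(2.4)\qquad \hat w_j=1-\hat\lambda\hat w_jZ_j\hat\varepsilon_j,\qquad \sum_j\hat w_jZ_j\hat\varepsilon_j=0,\qquad \sum_j\hat w_jZ_j=N.$$

For an array $A_{ij}$ we introduce the weighted average

$$\langle A_{ij}\rangle=\frac1{nN}\sum_{i=1}^n\sum_{j=1}^n\hat w_jZ_jA_{ij}.$$

LEMMA 2.2. *Let Assumption 1 hold, and let $A_{ij}=A(X_i,X_j,\varepsilon_j)$ with $A_{11}$ and $A_{12}$ integrable. Then $\langle A_{ij}\rangle=E(A_{12}\mid Z_2=1)+o_p(1)$.*

PROOF. A U-statistic with an integrable kernel converges almost surely to its mean [Serfling (1980), Section 5.4]. Hence $n^{-2}\sum_{i\ne j}Z_jA_{ij}\to E(Z_2A_{12})$. The diagonal contributes $O_p(n^{-1})$, and $N/n\to EZ$. This proves the claim for weights equal to one. The actual weights change the average by at most $\max_j|\hat w_j-1|\,(nN)^{-1}\sum_{i,j}|A_{ij}|=o_p(1)$. $\square$

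**3. Expansion of the estimator.** Let $\chi(X)=E\{h(X,Y)\mid X\}$ and $\bar h(\varepsilon)=E\{h(X,Y)\mid\varepsilon\}$. Define

$$c=\frac{E\{\varepsilon\bar h(\varepsilon)\}}{\sigma^2},\qquad s_h(\varepsilon)=\bar h(\varepsilon)-\kappa-c\varepsilon,\qquad \mu=E\{\dot r(X)\mid Z=1\},$$

$$\zeta=\{\dot r(X)-\mu\}\ell(\varepsilon)+\mu\frac{\varepsilon}{\sigma^2},\qquad D_w=E\{h(X,Y)\zeta\}.$$

If $k$ is locally absolutely continuous and $k,k'\in L_2(F)$, then $kf$ and its derivative $(k'-k\ell)f$ are integrable. The integral of the derivative is therefore zero, that is, $Ek'(\varepsilon)=E\{k(\varepsilon)\ell(\varepsilon)\}$. Applying this to $k(e)=1$, to $k(e)=e$ and, for almost every $x$, to $k(e)=h\{x,r_\vartheta(x)+e\}$, we find

$$(3.1)\qquad E\ell(\varepsilon)=0,\qquad E\{\varepsilon\ell(\varepsilon)\}=1,\qquad D_w=E[h'(X,Y)\{\dot r(X)-\mu\}]+c\mu.$$

THEOREM 3.1. *If Assumptions 1 and 2 hold and $\hat\vartheta$ is $\sqrt n$ consistent, then*

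$$\hat\kappa=\frac1n\sum_{i=1}^n\Big\{\chi(X_i)+\frac{Z_i}{EZ}s_h(\varepsilon_i)\Big\}+D_w^\top(\hat\vartheta-\vartheta)+o_p(n^{-1/2}).$$

PROOF. Write $\dot r_i=\dot r(X_i)$ and $m_i=m(X_i)$. Let $h_{ij}$, $h'_{ij}$ and $b_{ij}$ be the values of $h$, $h'$ and $b$ at $(X_i,r_\vartheta(X_i)+\varepsilon_j)$. This point has the law of $(X,Y)$ for all $i$ and $j$, including $i=j$. Each array to which we apply Lemma 2.2 is therefore a sum of products of two square-integrable variables, and so is integrable. Put

$$g_{ij}=h_{ij}-\chi(X_i)-c\varepsilon_j.$$

By (2.4) we have $\langle\chi(X_i)\rangle=n^{-1}\sum_i\chi(X_i)$ and $\langle\hat\varepsilon_j\rangle=0$. Subtracting these averages and linearizing in $\delta$ gives

$$(3.2)\qquad\begin{aligned}\hat\kappa-\frac1n\sum_i\chi(X_i)&=\big\langle h\{X_i,r_\vartheta(X_i)+\varepsilon_j+\Delta_i-\Delta_j\}-\chi(X_i)-c(\varepsilon_j-\Delta_j)\big\rangle\\&=\langle g_{ij}\rangle+\big\langle h'_{ij}(\dot r_i-\dot r_j)+c\dot r_j\big\rangle^\top\delta+\langle R_{ij}\rangle,\end{aligned}$$

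where, by (2.1)–(2.3),

$$(3.3)\qquad\begin{aligned}|R_{ij}|&\le b_{ij}(\Delta_i-\Delta_j)^2+|\delta|^2(|h'_{ij}|+|c|)(m_i+m_j)\\&\le|\delta|(2\eta+|\delta|)\,(b_{ij}+|h'_{ij}|+|c|)(m_i+m_j).\end{aligned}$$

Lemma 2.2 shows that $\langle R_{ij}\rangle=o_p(n^{-1/2})$. Since $(X_1,\varepsilon_2)$ is independent of $(X_2,Z_2)$, the same lemma and (3.1) show that the coefficient of $\delta$ in (3.2) tends to $D_w$ in probability.

It remains to treat $\langle g_{ij}\rangle$. The first identity in (2.4) yields

$$\langle g_{ij}\rangle=\frac1{nN}\sum_{i,j}Z_jg_{ij}-\hat\lambda\langle\hat\varepsilon_jg_{ij}\rangle.$$

Our choice of $c$ makes $E(\varepsilon_2g_{12}\mid Z_2=1)=E(\varepsilon_2g_{12})=0$. Hence, by Lemma 2.2,

$$|\langle\hat\varepsilon_jg_{ij}\rangle|\le|\langle\varepsilon_jg_{ij}\rangle|+\eta\langle|g_{ij}|\rangle=o_p(1),$$

and the term involving $\hat\lambda$ is $o_p(n^{-1/2})$.

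Finally, use the Hoeffding decomposition $g_{ij}=s_h(\varepsilon_j)+q_{ij}$, where

$$q_{ij}=h_{ij}-\chi(X_i)-\bar h(\varepsilon_j)+\kappa$$

integrates to zero in each of its arguments $X_i$ and $\varepsilon_j$. The $n^2$ variables $Z_jq_{ij}$ are orthogonal. Indeed, consider $E(Z_jq_{ij}Z_lq_{kl})$. If $j\ne l$, integrate first over $\varepsilon_j$. If $j=l$ and $i\neq k$, we may suppose $i\ne j$ and integrate first over $X_i$. Thus $\sum_{i,j}Z_jq_{ij}=O_p(n)$, and

$$\langle g_{ij}\rangle=\frac1N\sum_jZ_js_h(\varepsilon_j)+o_p(n^{-1/2}).$$

The sum is centered, hence $O_p(n^{1/2})$, so $N$ may be replaced by $nEZ$. $\square$

**4. Efficiency.** Let $G$ be the law of $X$ and $\pi(X)=E(Z\mid X)$. The parameters $G$, $f$, $\vartheta$ and $\pi$ are perturbed in directions $u\in U$, $s\in S$, $t\in\mathbb R^p$ and $\omega\in W$, where

$$U=\{u\in L_2(G):Eu(X)=0\},\qquad S=\{s\in L_2(F):Es(\varepsilon)=E\{\varepsilon s(\varepsilon)\}=0\},$$

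and $W=L_2(\pi(1-\pi)\,dG)$. Put $v=s(\varepsilon)+t^\top\dot r(X)\ell(\varepsilon)$. Along such a perturbation, the law $P_n$ of $(X,ZY,Z)$ has Hellinger derivative

$$(4.1)\qquad \gamma=u(X)+Zv+\{Z-\pi(X)\}\omega(X),$$

meaning that $n^{1/2}(dP_n^{1/2}-dP^{1/2})\to\frac12\gamma\,dP^{1/2}$ in $L_2$. The perturbed value $\kappa_n$ of the functional satisfies

$$(4.2)\qquad n^{1/2}(\kappa_n-\kappa)\to E[h(X,Y)\{u(X)+v\}].$$

This is the local model of Müller (2009), Section 4. Lemma A.1 shows that perturbations satisfying (4.1) and (4.2) exist in every direction. The functions (4.1) form the tangent space $T$.

An estimator is *regular* if, centered at $\kappa_n$ and multiplied by $n^{1/2}$, it has the same limit law along all these perturbations. A function $\psi\in T$ is the *canonical gradient* if $E(\psi\gamma)$ equals the limit in (4.2) in every direction. By the Hájek–Le Cam convolution theorem, the limit law of any regular estimator is then $N(0,E\psi^2)$ convolved with some distribution. Moreover, an asymptotically linear estimator with influence function $\psi$ is regular with limit $N(0,E\psi^2)$, that is, *efficient*. See van der Vaart (1998), Theorem 25.20 and Lemma 25.23.

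LEMMA 4.1. *Let Assumptions 1 and 2 hold, and let the covariance matrix of $Z\dot r(X)$ be invertible. Then $I=E(Z\zeta\zeta^\top)$ is invertible, and the canonical gradient of $\kappa$ is the orthogonal sum*

$$(4.3)\qquad \psi=\{\chi(X)-\kappa\}+\frac Z{EZ}s_h(\varepsilon)+D_w^\top I^{-1}Z\zeta.$$

PROOF. By (3.1), $E(\varepsilon\zeta\mid X,Z)=\dot r(X)$. If $t^\top It=0$, then $Zt^\top\zeta=0$ almost surely. This gives $Zt^\top\dot r(X)=0$ almost surely, and so $t=0$.

Also by (3.1), the function $\ell(\varepsilon)-\varepsilon/\sigma^2$ belongs to $S$. Since $\dot r(X)\ell(\varepsilon)=\zeta+\mu\{\ell(\varepsilon)-\varepsilon/\sigma^2\}$, we may reparametrize $s$ and write $v=s(\varepsilon)+t^\top\zeta$, with the same $t$ and with $s$ still ranging over $S$. Then

$$\gamma=u(X)+\{Z-\pi(X)\}\omega(X)+Zs(\varepsilon)+Zt^\top\zeta.$$

Terms of these four types are mutually orthogonal. The second has conditional mean zero given $X$, the last two have conditional mean zero given $(X,Z)$, and

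$$E\{Zs(\varepsilon)\zeta\}=E[Z\{\dot r(X)-\mu\}]\,E\{s(\varepsilon)\ell(\varepsilon)\}+\sigma^{-2}\mu\,EZ\,E\{\varepsilon s(\varepsilon)\}=0.$$

Now $\chi-\kappa\in U$, and $s_h$ is the projection of $\bar h$ onto $S$. Hence $\psi\in T$, and

$$E(\psi\gamma)=E\{\chi(X)u(X)\}+E\{s_h(\varepsilon)s(\varepsilon)\}+D_w^\top t=E[h(X,Y)\{u(X)+s(\varepsilon)+t^\top\zeta\}].$$

This is the limit in (4.2). $\square$

**5. Main result.** The orthogonality just used also gives $E(I^{-1}Z\zeta\gamma)=t$. So $I^{-1}Z\zeta$ is the canonical gradient of $\vartheta$, and hypothesis (5.1) below says that $\hat\vartheta$ is efficient. The following is Theorem 5.2 of Müller (2009). Her additional condition that $\dot r(X)$ have an invertible covariance matrix is not needed.

THEOREM 5.1. *Let Assumptions 1 and 2 hold, and let the covariance matrix of $Z\dot r(X)$ be invertible. Write $\zeta_i$ for $\zeta$ evaluated at $(X_i,\varepsilon_i)$, and suppose that*

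$$(5.1)\qquad \hat\vartheta=\vartheta+\frac1n\sum_{i=1}^nI^{-1}Z_i\zeta_i+o_p(n^{-1/2}).$$

*Then the estimator (1.1) satisfies*

$$\hat\kappa=\frac1n\sum_{i=1}^n\Big(\chi(X_i)+\frac{Z_i}{EZ}\Big[\bar h(\varepsilon_i)-E\bar h(\varepsilon)-\frac{E\{\varepsilon\bar h(\varepsilon)\}}{\sigma^2}\varepsilon_i\Big]+D_w^\top I^{-1}Z_i\zeta_i\Big)+o_p(n^{-1/2}).$$

*It is efficient for $\kappa=Eh(X,Y)$, and $n^{1/2}(\hat\kappa-\kappa)$ is asymptotically normal with mean zero and variance*

$$E\chi^2(X)+\frac{E\bar h^2(\varepsilon)}{EZ}-\Big(1+\frac1{EZ}\Big)\kappa^2-\frac{[E\{\varepsilon\bar h(\varepsilon)\}]^2}{\sigma^2EZ}+D_w^\top I^{-1}D_w.$$

PROOF. By (5.1), $\hat\vartheta$ is $\sqrt n$ consistent. Substituting (5.1) into Theorem 3.1 gives the expansion. Its influence function is (4.3), so $\hat\kappa$ is efficient and asymptotically normal by Lemma 4.1. By orthogonality,

$$E\psi^2=\operatorname{Var}\chi(X)+\frac{Es_h^2(\varepsilon)}{EZ}+D_w^\top I^{-1}D_w.$$

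The stated variance follows from $Es_h^2(\varepsilon)=E\bar h^2(\varepsilon)-\kappa^2-c^2\sigma^2$. $\square$

**6. Special cases and moment conditions.**

6.1. *Special cases.* The unweighted estimator needs no separate treatment. Running the proof of Theorem 3.1 with $\hat w_j=1$, $\hat\lambda=0$ and $c=0$ gives its expansion, with $\bar h-\kappa$ in place of $s_h$ and $E[h'(X,Y)\{\dot r(X)-\mu\}]$ in place of $D_w$. This is Corollary 2.2 of Müller (2009).

For the mean response, $h(x,y)=y$, we have $c=1$, $g_{ij}=0$ and $D_w=E\dot r(X)$. The first line of (3.2) then reduces to the known identity $\hat\kappa=n^{-1}\sum_ir_{\hat\vartheta}(X_i)$.

6.2. *Moment conditions.* Take $r_\tau(x)=\tau x$, $\vartheta=0$, $Z=1$, standard normal errors and $h(x,y)=|x|y^2$. Suppose that $EX^2<\infty$ but $E|X|^3=\infty$. All our assumptions hold, with $a=0$ and $b(x,y)=2|x|$.

The proof of Lemma 2.1 in Müller (2009) uses an integrable bound on the increments of the gradient of $\tau\mapsto h\{X_i,r_\tau(X_i)+Y_j-r_\tau(X_j)\}$. In this example the increment is $2\tau|X_i|(X_i-X_j)^2$, which is not integrable. The theorem is unaffected: in (3.3), one factor of $(\Delta_i-\Delta_j)^2$ is bounded by $2\eta$, so second moments suffice.

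In the same example, $Eh(X,Y)$ becomes infinite if $\vartheta$ is moved while $G$ and $f$ are held fixed. This explains the truncation in the construction below.

## APPENDIX

Let $M$ and $M_n$ be the true and the perturbed law of $(X,Y)$. Part (a) of the next lemma is classical and is included for completeness.

LEMMA A.1. *Let Assumptions 1 and 2 hold, and fix a direction $(u,s,t,\omega)$.*

(a) *If $M_n$ has Hellinger derivative $u+v$ and $\int h^2\,dM_n$ is bounded, then (4.2) holds.*

(b) *There are parameters $(G_n,f_n,\vartheta_n,\pi_n)$ in the model for which the hypotheses of* (a) *hold and $P_n$ has Hellinger derivative (4.1).*

PROOF. (a) Let $\varphi_n$ and $\varphi$ be the square roots of the densities of $M_n$ and $M$ with respect to a common dominating measure. The sequence $h\varphi_n$ is bounded in $L_2$ and converges to $h\varphi$ in $L_2$ on each set $\{|h|\le C\}$. It therefore converges weakly, and

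$$n^{1/2}(\kappa_n-\kappa)=\int n^{1/2}(\varphi_n-\varphi)\cdot h(\varphi_n+\varphi)\to\int h\,(u+v)\,\varphi^2.$$

(b) Bounded functions are dense in $U$ and $W$. Bounded functions with a bounded derivative are dense in $L_2(F)$, hence also in its closed subspace $S$ of finite codimension. Choose such functions $u_n\to u$, $s_n\to s$ and $\omega_n\to\omega$ in $U$, $S$ and $W$, slowly enough that their sup norms are $o(n^{1/2})$. The set $B_n=\{m\le n^{1/2}\}$ satisfies $G(B_n^c)=o(n^{-1})$. For large $n$ define

$$dG_n=C_n\mathbf 1_{B_n}(1+n^{-1/2}u_n)\,dG,\qquad f_n=(1+n^{-1/2}s_n)f,$$

$$\vartheta_n=\vartheta+n^{-1/2}t,\qquad \pi_n=\pi+n^{-1/2}\pi(1-\pi)\omega_n,$$

where $C_n=1+o(n^{-1})$ is a normalizing constant. These parameters belong to the model. The likelihood ratios for $X$, for $Z$ given $X$, and for the error are uniformly bounded. Expanding their square roots gives the Hellinger derivatives $u$, $(Z-\pi)\omega$ and $s$.

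Put $d_n=r_{\vartheta_n}-r_\vartheta$. By (2.1), $n^{1/2}d_n\to t^\top\dot r$ pointwise and $n^{1/2}|d_n|\le|t|m$. In the variable $e=y-r_\vartheta(x)$, the perturbed conditional density of $Y$ is $f_n\{e-d_n(x)\}$. The difference of root densities, multiplied by $n^{1/2}$, is

$$n^{1/2}(f_n^{1/2}-f^{1/2})\{e-d_n(x)\}+n^{1/2}[f^{1/2}\{e-d_n(x)\}-f^{1/2}(e)].$$

Translations are isometric and strongly continuous on $L_2(de)$, and $f^{1/2}$ is absolutely continuous with square-integrable derivative $-\frac12\ell f^{1/2}$. For fixed $x$, the display therefore converges in $L_2(de)$ to $\frac12\{s+t^\top\dot r(x)\ell\}f^{1/2}$, and its norm is at most a constant times $1+m(x)$. Dominated convergence gives convergence in $L_2(G\times de)$. Multiplying by the bounded root likelihood ratios for $X$ and $Z$ yields the derivative $u+v$ for $M_n$ and the derivative (4.1) for $P_n$.

Finally, $|d_n|\le|t|$ on $B_n$. There, by (2.2),

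$$|h\{x,y+d_n(x)\}|\le|h(x,y)|+|t|\,|h'(x,y)|+|t|^2b(x,y).$$

The right-hand side belongs to $L_2(M)$, and $f_n(e)\,de\,G_n(dx)\le2f(e)\,de\,G(dx)$ for large $n$. Hence $\int h^2\,dM_n$ is bounded. $\square$

## REFERENCES

DAI, G. and MÜLLER, U. U. (2019). Efficient estimators for expectations in nonlinear parametric regression models with responses missing at random. *Electron. J. Stat.* **13** 3985–4014.

DEVILLE, J.-C. and SÄRNDAL, C.-E. (1992). Calibration estimators in survey sampling. *J. Amer. Statist. Assoc.* **87** 376–382.

HABERMAN, S. J. (1984). Adjustment by minimum discriminant information. *Ann. Statist.* **12** 971–988.

KOUL, H. L., MÜLLER, U. U. and SCHICK, A. (2012). The transfer principle: A tool for complete case analysis. *Ann. Statist.* **40** 3031–3049.

MÜLLER, U. U. (2009). Estimating linear functionals in nonlinear regression with responses missing at random. *Ann. Statist.* **37** 2245–2277.

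MÜLLER, U. U. and SCHICK, A. (2017). Efficiency transfer for regression models with responses missing at random. *Bernoulli* **23** 2693–2719.

MÜLLER, U. U., SCHICK, A. and WEFELMEYER, W. (2005). Weighted residual-based density estimators for nonlinear autoregressive models. *Statist. Sinica* **15** 177–195.

MÜLLER, U. U., SCHICK, A. and WEFELMEYER, W. (2006). Imputing responses that are not missing. In *Probability, Statistics and Modelling in Public Health* 350–363. Springer, New York.

OWEN, A. B. (1988). Empirical likelihood ratio confidence intervals for a single functional. *Biometrika* **75** 237–249.

OWEN, A. B. (2001). *Empirical Likelihood*. Chapman & Hall/CRC, Boca Raton, FL.

SCHICK, A. (1993). On efficient estimation in regression models. *Ann. Statist.* **21** 1486–1521.

SERFLING, R. J. (1980). *Approximation Theorems of Mathematical Statistics*. Wiley, New York.

VAN DER VAART, A. W. (1998). *Asymptotic Statistics*. Cambridge Univ. Press, Cambridge.

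WANG, S. and PENG, H. (2023). Improving estimation efficiency in structural equation models by an easy empirical likelihood approach. Preprint, arXiv:2301.09704.
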